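\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Nikolskii--Besov classes and the divergence theorem]
{Nikolskii--Besov classes and the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof of the theorem of Bogachev, Kosov and Popova that describes
Nikolskii--Besov classes on $\mathbb{R}^n$ by a nonlinear integration by parts inequality.
The main implication is obtained from one application of the divergence theorem in a ball.
The proof covers all dimensions at once and gives the original constants or smaller ones.
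\end{abstract}

\section{Introduction}

Nikolskii--Besov classes are a standard means of measuring fractional smoothness
(see \cite{BIN} and~\cite{Nikol}). In probability theory they describe the regularity
of polynomial images of Gaussian and logarithmically concave measures
(see \cite{BKZ}, \cite{Kos1}, and the recent paper~\cite{KZ}).
A function is usually known there only through its integrals against test functions,
so it is useful to express its smoothness in these terms.

Let $p\in[1,\infty)$, $1/p+1/q=1$, and $\alpha\in(0,1]$. Write $f_h(x):=f(x-h)$.
The class $B^\alpha_p(\mathbb{R}^n)$ is the set of $f\in L^p(\mathbb{R}^n)$ with finite seminorm
$$
\|f\|_{p,\alpha}:=\sup_{h\ne0}|h|^{-\alpha}\|f_h-f\|_p ;
$$
first differences are used for $\alpha=1$ as well.
Bogachev, Kosov and Popova \cite[Theorems 2.2 and 3.4]{BKP} proved that this seminorm is
equivalent to the best constant $C$ in the inequality
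\begin{equation}\label{ibp}
\int f\,\mathrm{div}\Phi\,dx\le C\|\Phi\|_q^\alpha\|\mathrm{div}\Phi\|_q^{1-\alpha}
\quad\forall\,\Phi\in C_0^\infty(\mathbb{R}^n,\mathbb{R}^n),
\end{equation}
and also to the best constant in its version for directional derivatives.

The substantial part of their theorem is that every $f\in B^\alpha_p(\mathbb{R}^n)$
satisfies~(\ref{ibp}). One cannot simply add up $n$ one-dimensional estimates,
because $\mathrm{div}\Phi$ does not control its summands.
The proof in \cite{BKP} uses the heat semigroup~$P_t$. It consists of a lemma on the rate of
convergence of $P_tf$ to~$f$, an integration by parts, and an estimate of $\nabla P_tf$
based on differentiating the kernel and on a cancellation in the resulting Gaussian integral.
The real line is treated there separately by Steklov means, with a different constant.
Kosov \cite{Kos2} extended the theorem to arbitrary moduli of continuity,
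again by means of the heat semigroup.

In Section~\ref{sect2} we replace these steps by one observation. The vector field
$$
F(h)=\int (f_h-f)\,\Phi\,dx
$$
is $O(|h|^\alpha)$, while its divergence equals the left-hand side of (\ref{ibp})
up to $O(|h|^\alpha)$. Hence (\ref{ibp}) follows by computing the flux of $F$ through a sphere.
No approximation of $f$ has to be constructed or estimated, and the only tools are
H\"older's inequality and the divergence theorem.
We obtain both cited theorems of \cite{BKP}, with their constants.

In Section~\ref{sect3}, which is not needed for this proof, we note that for $p>1$
the same computation gives the exact order $n^{\alpha/2}$ of the constant as $n\to\infty$.

Let us indicate what is borrowed. The two easy implications are proved as in~\cite{BKP},
and the final balancing of two terms by a choice of scale is also used there.
Our estimate of $\mathrm{div}F(0)$ is an inequality of Landau's type \cite{Landau};
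pointwise inequalities of this kind for gradients were studied by Maz'ya and
Shaposhnikova~\cite{MS}. Reducing an $L^p$-inequality to a pointwise one by convolution with a
function from $L^q$ is a device of Stein~\cite{Stein}.
Finally, integrating $\mathrm{div}F$ over a ball is dual to averaging $f$ over balls, so the
argument is related to the classical use of Steklov means for $K$-functionals
(see \cite[Chapter~5]{BS}). No result of these works is used in the proofs.

We fix the following notation. Integrals in $dx$ are taken over~$\mathbb{R}^n$.
The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and~$|\cdot|$,
and $\|\Phi\|_q$ is the $L^q$-norm of~$|\Phi|$.
The class $C_0^\infty$ consists of smooth compactly supported functions or fields.
By $\lambda$ and $\nu$ we denote the uniform probability measures on the unit ball $B$ and
on the unit sphere~$S$ (for $n=1$ we have $S=\{-1,1\}$).
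Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^n$ and let
$m_\beta:=\int|z|^\beta\,\gamma(dz)$.

\section{Nikolskii--Besov classes on $\mathbb{R}^n$}\label{sect2}

In this section $n\ge1$, $p\in[1,\infty)$ and $\alpha\in(0,1]$ are arbitrary.
We work with the two quantities introduced in~\cite{BKP}.

\begin{definition}\label{D1}
For $f\in L^p(\mathbb{R}^n)$ we denote by $V^{p,\alpha}(f)$ the least $C\ge0$ for which
(\ref{ibp}) holds, and by $V_0^{p,\alpha}(f)$ the least $C\ge0$ for which
$$
\int f\,\partial_e\varphi\,dx\le C\|\varphi\|_q^\alpha\|\partial_e\varphi\|_q^{1-\alpha}
\quad\forall\,\varphi\in C_0^\infty(\mathbb{R}^n),\ \forall\,e\in S.
$$
If there is no such $C$, the corresponding quantity is~$+\infty$.
\end{definition}

The upper bound in \cite[Theorem 3.4]{BKP} has the constant $m_\alpha+m_{1+\alpha}$,
so that theorem is contained in the next one.

\begin{theorem}\label{T1}
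For $f\in L^p(\mathbb{R}^n)$, each of these three properties implies the other two{\rm:}

{\rm(i)} $f\in B^\alpha_p(\mathbb{R}^n)${\rm;}

{\rm(ii)} $V^{p,\alpha}(f)<\infty${\rm;}

{\rm(iii)} $V_0^{p,\alpha}(f)<\infty$.

More precisely,
$$
2^{\alpha-1}\|f\|_{p,\alpha}\le V_0^{p,\alpha}(f)\le V^{p,\alpha}(f)
\le K(n,\alpha)\|f\|_{p,\alpha},
$$
where
$$
K(n,\alpha):=\inf_{s>0}k(s),\quad k(s):=\frac{n}{n+\alpha}\,s^\alpha+ns^{\alpha-1},
$$
and one has $K(n,\alpha)\le m_\alpha+m_{1+\alpha}\le\sqrt n+n$.
\end{theorem}
\begin{proof}
$\rm(i)\Rightarrow(ii)$.
Fix $\Phi\in C_0^\infty(\mathbb{R}^n,\mathbb{R}^n)$ and put
$$
I=\int f\,\mathrm{div}\Phi\,dx,\quad M=\|f\|_{p,\alpha},\quad
a=\|\Phi\|_q,\quad b=\|\mathrm{div}\Phi\|_q.
$$
We may assume that $a,b>0$, since otherwise $I=0$. The field
$$
F(h):=\int(f_h-f)\,\Phi\,dx=\int f(x)\bigl(\Phi(x+h)-\Phi(x)\bigr)\,dx
$$
is smooth, and differentiation of the last integral gives
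$\mathrm{div}F(h)=\int f_h\,\mathrm{div}\Phi\,dx$. By H\"older's inequality
\begin{equation}\label{hold}
|F(h)|\le Ma|h|^\alpha,\qquad |\mathrm{div}F(h)-I|\le Mb|h|^\alpha.
\end{equation}
The divergence theorem in the ball of radius $r>0$ reads
\begin{equation}\label{flux}
\int_B(\mathrm{div}F)(ry)\,\lambda(dy)
=\frac nr\int_S\langle F(r\theta),\theta\rangle\,\nu(d\theta).
\end{equation}
Inserting (\ref{hold}) and using that $\int_B|y|^\alpha\,\lambda(dy)=n/(n+\alpha)$, we get
$$
I-\frac{n}{n+\alpha}\,Mb\,r^\alpha\le nMa\,r^{\alpha-1}.
$$
For $r=sa/b$ this is $I\le k(s)Ma^\alpha b^{1-\alpha}$.
Hence $V^{p,\alpha}(f)\le K(n,\alpha)M$.

$\rm(ii)\Rightarrow(iii)$.
The choice $\Phi=\varphi e$ in (\ref{ibp}) gives $V_0^{p,\alpha}(f)\le V^{p,\alpha}(f)$.

$\rm(iii)\Rightarrow(i)$.
Let $h=te$ with $t>0$, $e\in S$, and let $\varphi\in C_0^\infty(\mathbb{R}^n)$,
$\|\varphi\|_q\le1$. The function $\psi(x)=\int_0^t\varphi(x+se)\,ds$ belongs to
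$C_0^\infty(\mathbb{R}^n)$ and satisfies $\partial_e\psi=\varphi(\cdot+h)-\varphi$.
Thus $\|\psi\|_q\le t$, $\|\partial_e\psi\|_q\le2$, and
$$
\int(f_h-f)\,\varphi\,dx=\int f\,\partial_e\psi\,dx\le2^{1-\alpha}V_0^{p,\alpha}(f)|h|^\alpha.
$$
The supremum of the left-hand side over all such $\varphi$ is $\|f_h-f\|_p$, also when $p=1$.
So $\|f\|_{p,\alpha}\le2^{1-\alpha}V_0^{p,\alpha}(f)$.

It remains to compare the constants. Integration by parts in the radial variable gives
$m_{\beta+2}=(n+\beta)m_\beta$ for $\beta\ge0$. In particular, $n^{-1}|z|^2\gamma(dz)$ is a
probability measure. An infimum does not exceed a mean value, hence
$$
K(n,\alpha)\le\int k(|z|)\,\frac{|z|^2}{n}\,\gamma(dz)
=\frac{m_{\alpha+2}}{n+\alpha}+m_{1+\alpha}=m_\alpha+m_{1+\alpha}.
$$
The last sum is at most $\sqrt n+n$, since $m_\beta\le n^{\beta/2}$ for $0\le\beta\le2$
by Jensen's inequality.
\end{proof}

\begin{remark}\label{R1}
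{\rm
The choice $s=n$ yields the explicit bound
$$
K(n,\alpha)\le\Bigl(1+\frac{n}{n+\alpha}\Bigr)n^\alpha<2n^\alpha.
$$
For $n=1$ the two quantities in Definition~\ref{D1} coincide and the middle expression equals
$1+(1+\alpha)^{-1}$. This is exactly the constant of the one-dimensional theorem
\cite[Theorem~2.2]{BKP}, which therefore needs no separate proof.
}\end{remark}

\begin{remark}\label{R2}
{\rm
Let $f\in L^p(\mathbb{R}^n)$ be arbitrary and let
$\omega_p(f,r):=\sup_{|h|\le r}\|f_h-f\|_p$. For $|h|\le r$ the estimates (\ref{hold}) hold with
$\omega_p(f,r)$ in place of $M|h|^\alpha$, so (\ref{flux}) gives
$$
\int f\,\mathrm{div}\Phi\,dx\le
\omega_p(f,r)\Bigl(\|\mathrm{div}\Phi\|_q+\frac nr\,\|\Phi\|_q\Bigr).
$$
Kosov's modulus $\sigma_p(f,r)$ is the supremum of the left-hand side over the fields with
$\|\mathrm{div}\Phi\|_q\le1$ and $\|\Phi\|_q\le r$. Thus
$\sigma_p(f,r)\le(n+1)\omega_p(f,r)$. This is the main estimate of \cite[Section~2]{Kos2},
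where it is proved with the constant $2(1+\sqrt n+n)$.
}\end{remark}

\section{Nikolskii--Besov classes in high dimensions}\label{sect3}

Here we assume that $p>1$, so that $q<\infty$. The flux in (\ref{flux}) involves only the normal
component of~$F$, and keeping track of this improves the dependence on~$n$.
Let $\xi$ be a standard Gaussian random variable and let
$A_q:=\max\{1,(\mathbb{E}|\xi|^q)^{1/q}\}$; note that $A_q=1$ if $p\ge2$.

\begin{proposition}\label{P1}
Every $f\in B^\alpha_p(\mathbb{R}^n)$ with $p>1$ satisfies
$$
V^{p,\alpha}(f)\le2A_q^\alpha\,n^{\alpha/2}\|f\|_{p,\alpha}.
$$
\end{proposition}
\begin{proof}
Let $\kappa$ be the norm of the coordinate $\theta_1$ in $L^q(\nu)$.
If $q\le2$, then $\kappa\le n^{-1/2}$, which is its norm in $L^2(\nu)$.
If $q\ge2$, then in polar coordinates we have
$\mathbb{E}|\xi|^q=\kappa^qm_q\ge\kappa^qn^{q/2}$. In both cases $\kappa\le A_qn^{-1/2}$.

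We keep the notation from the proof of Theorem~\ref{T1}. By H\"older's inequality,
$\langle F(r\theta),\theta\rangle\le Mr^\alpha\|\langle\Phi,\theta\rangle\|_q$.
By Jensen's inequality, Fubini's theorem and the rotation invariance of~$\nu$,
$$
\int_S\|\langle\Phi,\theta\rangle\|_q\,\nu(d\theta)\le
\biggl(\int\!\!\int_S|\langle\Phi(x),\theta\rangle|^q\,\nu(d\theta)\,dx\biggr)^{1/q}=\kappa a.
$$
Now (\ref{flux}) gives $I\le M(br^\alpha+n\kappa ar^{\alpha-1})$, and for $r=n\kappa a/b$
we obtain $I\le2(n\kappa)^\alpha Ma^\alpha b^{1-\alpha}$.
\end{proof}

The exponent $\alpha/2$ cannot be lowered.

\begin{example}\label{E1}
{\rm
Let $\varrho$ be the density of~$\gamma$, $f=\varrho^{1/p}$, and $\Phi(x)=\varrho(x)^{1/q}x$.
Below $C_1,C_2,C_3$ and $c$ are positive numbers independent of~$n$.
We have $\|f\|_p=1$ and $\|\partial_ef\|_p=p^{-1}(\mathbb{E}|\xi|^p)^{1/p}=:C_1$ for all $e\in S$.
Hence $\|f_h-f\|_p\le\min\{2,C_1|h|\}$ and $\|f\|_{p,\alpha}\le2^{1-\alpha}C_1^\alpha$. Next,
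$$
\mathrm{div}\Phi=\varrho^{1/q}\sum_{i=1}^n(1-x_i^2/q),\qquad
\int f\,\mathrm{div}\Phi\,dx=\frac np.
$$
The triangle inequality in $L^q(\gamma)$ shows that
$$
\|\mathrm{div}\Phi\|_q\le C_2n,\qquad
\|\Phi\|_q^2\le\Bigl\|\sum_{i=1}^nx_i^2\Bigr\|_{L^q(\gamma)}\le C_3n.
$$
Apply (\ref{ibp}) to the fields $\zeta(x/j)\Phi(x)$, where $\zeta\in C_0^\infty(\mathbb{R}^n)$
equals $1$ near the origin, and let $j\to\infty$. We get
$n/p\le V^{p,\alpha}(f)(C_3n)^{\alpha/2}(C_2n)^{1-\alpha}$, whence
$$
V^{p,\alpha}(f)\ge c\,n^{\alpha/2}\|f\|_{p,\alpha}.
$$
}\end{example}

\end{document}
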